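\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\bbc}{\mathbb C}
\newcommand{\bbp}{\mathbb P}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\cald}{\mathcal D}
\newcommand{\caln}{\mathcal N}
\newcommand{\calo}{\mathcal O}
\newcommand{\cals}{\mathcal S}
\newcommand{\gT}{\mathfrak T}
\newcommand{\gt}{\mathfrak t}
\newcommand{\Mk}{M^5_{k_1,k_2}}

\begin{document}

\title[Extremal Sasaki Bouquets: A Short Proof]{Extremal Sasaki Bouquets on
$T^2\times S^3$ and Related Manifolds: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
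We give a short proof of the theorem of Boyer and T{\o}nnesen-Friedman on
bouquets of extremal Sasakian structures on $T^2\times S^3$ and on certain lens
space bundles over $T^2$. One binary quartic with positive coefficients gives the
extremal metrics, quasi-regular or not, and the bouquets are assembled by Moser's
argument.
\end{abstract}

\maketitle

\section{Introduction}

Boyer and T{\o}nnesen-Friedman \cite{BT13} showed that $T^2\times S^3$ has
infinitely many contact structures, each carrying a bouquet of Sasaki cones, and
that all but one of the cones in each bouquet are filled by extremal metrics. The
statement is concrete, but its proof draws on a good deal of theory. The manifold
is recognized by a rigidity theorem of Kreck and L\"uck \cite{KL09}. The cones are
placed on one contact structure with the help of McDuff's work on ruled surfaces
\cite{McD94}, and are told apart by Bu\c{s}e's computations in the homotopy of
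symplectomorphism groups \cite{Bus10}. The metrics are built on the orbifold
quotients of the quasi-regular rays, and the remaining rays are referred to the
Openness Theorem of \cite{BGS08}.

Parts of the theorem have since been reproved and generalized. The sequel
\cite{BT14} treats every positive genus and separates the cones by equivariant
Gromov--Witten invariants. An open cone containing the rational rays can miss
irrational ones, so openness needs a supplement; the construction is extended to
irregular rays by a limiting argument in \cite{BT16}. The shortest earlier route
to the existence statement that we know is the one in \cite[Section 3]{BHLT23} and
\cite{BT23}. It converts the problem into one for weighted extremal K\"ahler
metrics, by the CR correspondence of Apostolov and Calderbank \cite{AC21}, and then
invokes \cite{AMT22}, where a weighted boundary value problem is solved and its
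solution is shown to be positive.

The proof given here uses none of these results. We write the extremal contact
forms directly on the 5-manifold. Rationality of the Reeb field then plays no
role, products need no separate treatment, and positivity can be read off from
formula \eqref{quartic}. Beyond textbook facts, the only theorem we quote is the
classical one of Lichnerowicz and Matsushima.

Section \ref{prelim} fixes definitions and attaches a circle bundle $M_E$ to each
rank two bundle $E$ of degree zero on $T^2$. In Section \ref{difftype} we observe
that $M^5_{k,1}$ is a principal $SU(2)$-bundle over $T^2$. In Section \ref{sas} we
show that the relevant $M_E$ are all the same contact manifold, and we distinguish
their tori by two Euler numbers. Section \ref{ext} deals with extremal metrics.

Let $k_1,k_2$ be relatively prime positive integers, and let
$\Mk=\caln^3\star_{k_1,k_2}S^3$ be the join of the Heisenberg nilmanifold with the
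3-sphere. It is a circle bundle over $T^2\times S^2$ with a natural contact
structure $\cald=\cald_{k_1,k_2}$. Fix any complex structure $\tau$ on $T^2$. The
\emph{Atiyah bundle} is the non-split extension of $\calo$ by $\calo$, and
$A_{0,\tau}$ is its projectivization.

\begin{theorem}[Boyer--T{\o}nnesen-Friedman]\label{main}
The contact manifold $(\Mk,\cald)$ carries a Sasaki bouquet made up of
two-dimensional cones $\kappa(\cald,J_{2m})$, for
$m=0,\dots,\lceil k_1/k_2\rceil-1$, and a one-dimensional cone
$\kappa(\cald,J_A)$, whose maximal tori are pairwise non-conjugate. Here $J_{2m}$
lifts the complex structure of $\bbp(\calo\oplus L)$, where $L$ is any line bundle
of degree $2m$, and $J_A$ lifts that of $A_{0,\tau}$.
\begin{enumerate}
\item Every element of $\kappa(\cald,J_{2m})$ has an extremal representative. This
cone has exactly one regular ray, and for $m=0$ the extremal metrics on that ray
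have constant scalar curvature.
\item No element of $\kappa(\cald,J_A)$ has an extremal representative.
\item Each $M^5_{k,1}$ is diffeomorphic to $T^2\times S^3$. The contact structures
$\cald_{k,1}$, $k\geq1$, are pairwise non-isomorphic, and hence non-isotopic.
\end{enumerate}
\end{theorem}

\begin{remarks}
1. The metrics are not new. They come from Calabi's ansatz \cite{Cal82} in its
momentum form \cite{HS02,ACGT08}, as in the papers above. What is new is the
shorter route to the theorem.

2. The other ideas also have a history. For split $E$ and $k_2=1$, the manifold
$M_E$ is Yamazaki's fiber join \cite{Yam99}, which is studied as a sphere bundle
in \cite{BT23}. Degenerating an extension is the usual source of jumps of complex
structure on ruled surfaces; compare \cite{Suw69}. Distinguishing torus actions by
their special orbits follows Karshon \cite{Kar99,Kar03} and Lerman \cite{Ler03}.
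The Chern class argument in Section \ref{difftype} and the outline of Section
\ref{nonsplit} are those of \cite{BT13}.

3. Two supplements that the theorem does not require, uniqueness of the ray of
constant scalar curvature and completeness of the bouquet, are given in Remarks
\ref{csc} and \ref{complete}.
\end{remarks}

\section{Preliminaries}\label{prelim}

Our general reference is \cite{BG08}. We put $d^c=i(\bar\partial-\partial)$, so
that $d^c\log|z|=d\arg z$. A Sasakian structure on a compact manifold is determined
by a nowhere zero vector field $\xi$, a holomorphic structure $\bar J$ transverse
to its orbits, and a $\xi$-invariant 1-form $\eta$ such that $\eta(\xi)=1$ and
$d\eta$ is a transverse K\"ahler form. Then $\bar J$ induces a CR structure $J$ on
$\cald=\ker\eta$.

\subsection{Sasaki Cones and Extremal Representatives}
Let $\gT$ be a maximal torus of the CR automorphism group whose Lie algebra $\gt$
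contains $\xi$. Each $X$ in $\gt^+=\{X\in\gt:\eta(X)>0\}$ is the Reeb field of a
Sasakian structure with contact form $\eta/\eta(X)$. Its transversely holomorphic
functions are the CR functions annihilated by $X$. The \emph{Sasaki cone}
$\kappa(\cald,J)$ is $\gt^+$ modulo the finite Weyl group \cite{BGS08}. A
\emph{bouquet} is a union of Sasaki cones on the same $\cald$, indexed by the
conjugacy classes of their tori in the contactomorphism group \cite{Boy13}.

For fixed $(\xi,\bar J)$, the forms $\eta$ above make up a convex set
$\cals(\xi,\bar J)$. Any two of them differ by a basic form and define isotopic
contact structures. A member is \emph{extremal} if the gradient of its transverse
scalar curvature $s^T$ is transversely holomorphic, and we then call it an
\emph{extremal representative} of $\xi$. The scalar curvature of the Sasaki metric
differs from $s^T$ by a constant. In \cite{BT13} the isotopies are also required
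to respect the normalizer of $\gT$; we check this in Remark \ref{normalizer}.

\begin{theorem}[Lichnerowicz--Matsushima \cite{Lic58,Mat57}]\label{LM}
On a compact connected K\"ahler manifold of constant scalar curvature, every real
holomorphic vector field with a zero has the form $K_1+JK_2$, where $K_1$ and
$K_2$ are Hamiltonian Killing fields.
\end{theorem}

\subsection{The Join Twisted by a Vector Bundle}
Let $\omega_0$ be the flat K\"ahler form of area $2\pi$ on $T^2$. The nilmanifold
$\caln^3$ is a principal circle bundle over $T^2$ with a connection form $\eta_0$
such that $d\eta_0=\omega_0$. Pullbacks of forms are left implicit. Put
$\mu=k_1/k_2$.

Let $E$ be a holomorphic bundle of rank two and degree zero on $T^2$, and let
$S(E)=(E\setminus0)/\bbr^+$. Define
\[
M_E=\bigl(\caln^3\times_{T^2}S(E)\bigr)/S^1,\qquad
e^{is}\cdot(n,v)=(e^{ik_2s}n,\,e^{-ik_1s}v).
\]
Let $\xi$ generate the action $v\mapsto e^{is}v$. Since $k_1$ and $k_2$ are
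relatively prime, $M_E$ is a manifold and every orbit of $\xi$ has period
$2\pi/k_2$. So $M_E$ is a principal circle bundle over the bundle of lines
$\bbp(E)$. For any Hermitian metric on $E$, the form
\begin{equation}\label{etaE}
\eta_E=\mu\,\eta_0+d^c\log|v|
\end{equation}
descends to $M_E$. It is $\xi$-invariant, $\eta_E(\xi)=1$, and $d\eta_E$ is a
$(1,1)$-form on $\bbp(E)$. We call the metric \emph{positive} if $d\eta_E$ is
K\"ahler. In that case $\eta_E$ defines a regular Sasakian structure.

When $E$ is trivial with its standard metric, $M_E$ is by definition the join
$\Mk$, and $k_2\eta_E$ is its contact form. We then write $\eta$ for $\eta_E$.

\section{The Diffeomorphism Type}\label{difftype}

\begin{proposition}\label{diffeo}
The manifold $M^5_{k,1}$ is diffeomorphic to $T^2\times S^3$, and
$c_1(\cald_{k,1})$ is $2k$ times a generator of $H^2(M^5_{k,1},\bbz)\cong\bbz$.
\end{proposition}

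\begin{proof}
View $S^3$ as the group of unit quaternions $z_1+z_2j$. In
$M^5_{k,1}=(\caln^3\times S^3)/S^1$ the circle acts freely on $\caln^3$ and by left
multiplication on $S^3$. Right multiplication therefore makes $M^5_{k,1}$ a
principal $S^3$-bundle over $T^2$. As $S^3$ is simply connected and the base is a
surface, this bundle has a section, and so it is trivial.

Let $\alpha,\beta$ be the pullbacks of the positive generators of $H^2(T^2,\bbz)$
and $H^2(S^2,\bbz)$. By the trivialization, $\alpha$ generates
$H^2(M^5_{k,1},\bbz)$. The class $k\alpha+\beta$ is represented by $d\eta/2\pi$, so
it vanishes. Since $\cald_{k,1}$ is the pullback of the tangent bundle of
$T^2\times S^2$, we get $c_1(\cald_{k,1})=2\beta=-2k\alpha$.
\end{proof}

\section{Sasakian Structures on $\Mk$}\label{sas}

\subsection{Split Bundles}
For $m\geq0$, say that $E=L_1\oplus L_2$ has \emph{type $m$} if $\deg L_1=-m$ and
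$\deg L_2=m$. The corresponding surfaces $\bbp(E)$ are exactly the
$\bbp(\calo\oplus L)$ with $\deg L=2m$. Put
\[
\mu_1=\mu+m,\qquad \mu_2=\mu-m .
\]
Make the summands orthogonal, and give $L_j$ a metric of curvature
$(\deg L_j)\,\omega_0$.

Near any point of $T^2$ we can choose a flat coordinate $w$ centered there with
$\omega_0=dd^c|w|^2$, a section of $\caln^3$ along which $\eta_0=d^c|w|^2$, and
holomorphic frames of the $L_j$ of norm $e^{-(\deg L_j)|w|^2}$. In the resulting
fiber coordinates $z_1,z_2$,
\[
\eta_E=\tfrac12d^c\log R,\qquad
R=e^{2\mu_1|w|^2}|z_1|^2+e^{2\mu_2|w|^2}|z_2|^2 .
\]
Thus $M_E$ is locally the hypersurface $R=1$ in $\bbc^3$, with its induced CR
structure. Expanding $\log R$ in powers of $|w|^2$, we find that along $w=0$
\[
d\eta_E=dd^c\log|z|+\frac{\mu_1|z_1|^2+\mu_2|z_2|^2}{|z|^2}\,\omega_0 .
\]
The first term is the Fubini--Study form of the fiber, and the center of the chart
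was arbitrary. So this metric is positive exactly when $m<\mu$, that is, for
$m=0,\dots,\lceil k_1/k_2\rceil-1$.

\subsection{The Underlying Contact Manifold}

\begin{proposition}\label{same}
Let $E$ be of type $m<\mu$, or the Atiyah bundle. Then $E$ has a positive metric,
and for any such metric there is a diffeomorphism $\Mk\to M_E$ pulling $\eta_E$
back to $\eta$.
\end{proposition}

\begin{proof}
We use the argument of Gray and Moser \cite{Gra59,Mos65}. Let $\eta_s$ be a smooth
path of contact forms with a common Reeb field $\xi$. Since $\dot\eta_s(\xi)=0$,
there is a unique $X_s\in\ker\eta_s$ with $\iota_{X_s}d\eta_s=-\dot\eta_s$. Then
$\mathcal L_{X_s}\eta_s+\dot\eta_s=0$, so the flow of $X_s$ identifies all the
$\eta_s$.

The pair $(M_E,\xi)$ depends only on the smooth bundle underlying $E$, so we may
apply this in two ways. First, the forms given by two positive metrics are joined
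by a segment, since K\"ahler forms make up a convex set. Hence, if $E$ has a
positive metric, the isomorphism class $C(E)$ of $(M_E,\eta_E)$ depends only on
the isomorphism class of $E$. Second, a positive metric stays positive when the
operator $\bar\partial$ of $E$ is varied slightly. Hence, along a smooth path
$E_s$ of holomorphic structures, \emph{$C(E_s)$ is defined on an open set of
parameters and is locally constant there}.

The holomorphic structures on a smooth line bundle over a curve form an affine
space. So $C$ takes a single value $C_m$ on the bundles of type $m<\mu$, and $C_0$
is the class of $(\Mk,\eta)$.

Now let $0\to L_1\to E\to L_2\to0$ be exact, with $L_1\oplus L_2$ of type $m<\mu$.
In a smooth splitting, $E$ is the member $s=1$ of a path
\[
\bar\partial_s=\begin{pmatrix}\bar\partial_{L_1}&s\gamma\\
0&\bar\partial_{L_2}\end{pmatrix}.
\]
Here $E_0=L_1\oplus L_2$, while $\operatorname{diag}(s,1)$ is an isomorphism
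$E\to E_s$ for $s\neq0$. Taking $s$ small, we see that $E$ has a positive metric
and that $C(E)=C_m$.

For the Atiyah bundle this gives $C(E)=C_0$. Next take distinct points
$P,Q\in T^2$. The canonical sections of $\calo(mP)$ and $\calo(mQ)$ have no common
zero, so they give an exact sequence
\[
0\longrightarrow\calo(-mP)\longrightarrow\calo\oplus\calo(mQ-mP)
\longrightarrow\calo(mQ)\longrightarrow0 .
\]
The middle term has type $0$. Therefore $C_m=C_0$.
\end{proof}

We use these diffeomorphisms to transport the CR structures of the $M_E$ to
$(\Mk,\cald)$. This defines $J_{2m}$ and $J_A$, and all their Sasaki cones contain
the ray of $\xi$.

\subsection{The Sasaki Cones}
Let $E$ have type $m<\mu$. Rotation of $L_j$ defines a CR vector field $H_j$ of
period $2\pi$ on $M_E$. We have $\xi=H_1+H_2$, and $H_1,H_2$ generate a 2-torus
$\gT_m$. For $v=(v_1,v_2)$ put
\[
u_j=|v_j|^2/|v|^2,\qquad \theta_j=\mu\,\eta_0+d^c\log|v_j| .
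\]
These are $\gT_m$-invariant, and $\theta_j$ is defined on $M_E$ wherever
$u_j\neq0$. On the local hypersurface $R=1$,
\begin{equation}\label{local}
u_j=e^{2\mu_j|w|^2}|z_j|^2,\qquad \theta_j=d\arg z_j+\mu_j\,d^c|w|^2 .
\end{equation}
Hence $u_j\theta_j$ is smooth on all of $M_E$, and
\begin{equation}\label{structure}
u_1+u_2=1,\qquad \eta_E=u_1\theta_1+u_2\theta_2,\qquad
\theta_j(H_i)=\delta_{ij},\qquad d\theta_j=\mu_j\omega_0 .
\end{equation}

\begin{proposition}\label{cones}
The tori $\gT_m$ are maximal in the contactomorphism group and pairwise
non-conjugate. The cone of $\gT_m$ is
$\gt^+=\{\xi_a=a_1H_1+a_2H_2:\ a_1,a_2>0\}$, and $\xi_a$ is regular if and only if
$a_1=a_2$.
\end{proposition}

\begin{proof}
A torus of contactomorphisms containing the flow of $\xi$ preserves $\xi$, hence
$\eta$. So its quotient by that flow acts on $T^2\times S^2$ effectively and in a
Hamiltonian fashion. If the quotient contained a 2-torus, that 2-torus would have
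isolated fixed points, and a generic component of its moment map would be a Morse
function with only even indices. This is impossible, since
$b_1(T^2\times S^2)\neq0$. Thus $\gT_m$ is maximal.

The one-dimensional orbits of $\gT_m$ fill the two submanifolds $N_j=\{u_j=1\}$.
Each $N_j$ is a circle bundle over $T^2$ with period $2\pi/k_2$ and curvature
$\mu_j\omega_0$, so its Euler number is $k_2\mu_j$ up to sign. The torsion
subgroups of the $H_1(N_j,\bbz)$ therefore have orders $k_1+mk_2$ and $k_1-mk_2$.
These determine $m$, so the tori are not conjugate even by diffeomorphisms.

Finally, $\eta_E(\xi_a)=a_1u_1+a_2u_2$, which gives $\gt^+$. On $N_j$ we have
$\xi_a=a_j\xi$, with period $2\pi/(k_2a_j)$. So regularity forces $a_1=a_2$, and
then $\xi_a$ is a multiple of the regular field $\xi$.
\end{proof}

\section{Extremal Sasakian Structures}\label{ext}

\subsection{The Split Case}
Let $E$ have type $m<\mu$, and fix any real numbers $a_1,a_2>0$. For $x\in[0,1]$
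put
\[
y=1-x,\qquad p=\mu_1/a_1,\qquad q=\mu_2/a_2,\qquad \ell(x)=py+qx>0 .
\]

\begin{lemma}\label{ansatz}
Let $F$ be smooth on $[0,1]$ and positive on $(0,1)$, with
\begin{equation}\label{bc}
F(0)=F(1)=0,\qquad F'(0)=2a_2p,\qquad F'(1)=-2a_1q .
\end{equation}
Then there is a $\gT_m$-invariant form $\tilde\eta\in\cals(\xi_a,\bar J)$ with
$s^T=-F''(x)/\ell(x)$, where $x=\tilde\eta(a_2H_2)$.
\end{lemma}

\begin{proof}
Put $\Theta=F/\ell$ and $\lambda(u)=\frac1{2a_2}\log u-\frac1{2a_1}\log(1-u)$. On
the dense open set $0<u_2<1$, define functions $t$ and $x$ by
\begin{equation}\label{defx}
t=\lambda(u_2)=\int_{1/2}^{x}\frac{d\sigma}{\Theta(\sigma)},
\qquad\text{so that}\qquad dx=\Theta\,dt .
\end{equation}
Since $\Theta'(0)=2a_2$ and $\Theta'(1)=-2a_1$, the integral differs from
$\lambda(x)$ by a function smooth on $[0,1]$. In particular $u_2\mapsto x$ is an
increasing diffeomorphism of $(0,1)$. Multiplying \eqref{defx} by $2a_2$ and
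exponentiating gives $u_2f_1(u_2)=xf_2(x)$, with $f_1,f_2$ smooth and positive near
$0$. The factor $-2a_1$ gives the analogous relation between $1-u_2$ and $1-x$ near
$1$. So $u_2\mapsto x$ extends to a diffeomorphism of $[0,1]$. It follows that
$x/u_2$ and $y/u_1$ are smooth on $M_E$, and hence so is
\begin{equation}\label{neweta}
\tilde\eta=\frac{y}{a_1}\,\theta_1+\frac{x}{a_2}\,\theta_2 .
\end{equation}
This form is $\gT_m$-invariant, $\tilde\eta(\xi_a)=1$, and $\tilde\eta(a_2H_2)=x$.

We next show that $d\tilde\eta$ is transversely K\"ahler. The local CR functions
$w$ and $\zeta=a_2^{-1}\log z_2-a_1^{-1}\log z_1$ are annihilated by $\xi_a$, so
they are transversely holomorphic. For the rest of the proof, $d^c$ refers to the
transverse structure of $\xi_a$. By \eqref{local},
\[
t=\operatorname{Re}\zeta+(q-p)|w|^2,\qquad
d^ct=\frac{\theta_2}{a_2}-\frac{\theta_1}{a_1},\qquad dd^ct=\ell'\omega_0 .
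\]
Therefore
\begin{equation}\label{kahler}
d\tilde\eta=\ell\,\omega_0+dx\wedge d^ct=\ell\,\omega_0+\Theta\,dt\wedge d^ct .
\end{equation}
This is a nonnegative $(1,1)$-form on the dense open set, and so everywhere. Also
\[
\tilde\eta\wedge(d\tilde\eta)^2=\frac{2\ell}{a_1a_2}\,\frac{dx}{du_2}\;
\omega_0\wedge\theta_1\wedge du_2\wedge\theta_2 .
\]
The volume form $\eta_E\wedge(d\eta_E)^2$ has the same expression with coefficient
$2(\mu_1u_1+\mu_2u_2)$. Both coefficients are smooth and positive on all of $M_E$.
So $d\tilde\eta$ is transversely nondegenerate everywhere, and
$\tilde\eta\in\cals(\xi_a,\bar J)$.

It remains to compute the curvature. By \eqref{kahler},
$(d\tilde\eta)^2=2F(x)\,\omega_0\wedge d\operatorname{Re}\zeta\wedge
d\operatorname{Im}\zeta$. So $w,\zeta$ are transverse coordinates, and the
transverse Ricci form $\rho$ satisfies, with $G=F'/\ell$,
\[
-2\rho=dd^c\log F(x)=d(G\,d^ct)=G\ell'\,\omega_0+G'\,dx\wedge d^ct .
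\]
Taking the trace against \eqref{kahler} gives $-s^T=G\ell'/\ell+G'=F''/\ell$. By
continuity this holds on all of $M_E$.
\end{proof}

\begin{theorem}\label{exist}
Every $\xi_a\in\gt^+$ has an extremal representative. If $m=0$ and $a_1=a_2$, this
representative has constant scalar curvature.
\end{theorem}

\begin{proof}
Take
\begin{equation}\label{quartic}
F=2xy\,\bigl(a_2p\,y^2+c\,xy+a_1q\,x^2\bigr),\qquad
c=\frac{3(a_1+a_2)\,pq\,(p+q)}{p^2+4pq+q^2}.
\end{equation}
This satisfies \eqref{bc}, and it is positive on $(0,1)$ because its three
coefficients are positive. Differentiating twice, with $y'=-1$, gives
\[
F''=12(x-y)(a_2p\,y-a_1q\,x)+4c\,(x^2-4xy+y^2).
\]
Regard the right side as a quadratic form in independent variables $x,y$. By the
choice of $c$ it vanishes at $(x,y)=(p,-q)$, so it is divisible by $\ell=py+qx$.
Comparing the coefficients of $y^2$ and $x^2$, we obtain from Lemma \ref{ansatz}
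\begin{equation}\label{scal}
s^T=\Bigl(12a_2-\frac{4c}{p}\Bigr)y+\Bigl(12a_1-\frac{4c}{q}\Bigr)x .
\end{equation}
This is an affine function of $x=\tilde\eta(a_2H_2)$, which is a Hamiltonian for
the transversely holomorphic field $a_2H_2$. So $\tilde\eta$ is extremal. If $m=0$
and $a_1=a_2$, then $p=q$ and \eqref{scal} is constant.
\end{proof}

\begin{remark}\label{normalizer}
The construction respects the normalizer of $\gT_m$ in the CR automorphism group.
An element of the normalizer preserves $\gt^+$, so it permutes $H_1$ and $H_2$, the
fields of period $2\pi$ on the two edges. It therefore fixes $\xi$ and $\eta_E$. It
permutes in the same way the functions $u_j=\eta_E(H_j)$ and the forms
$\theta_j=\eta_E+\frac12d^c\log u_j$, where $d^c$ is taken on $\bbp(E)$. Now
\eqref{defx}, \eqref{neweta} and \eqref{quartic} are symmetric in the two indices.
So an element fixing $\xi_a$ preserves the segment from $\eta_E/\eta_E(\xi_a)$ to
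$\tilde\eta$. Any other element carries it to the segment for $(a_2,a_1)$, which is
then the same point of $\kappa(\cald,J_{2m})$.
\end{remark}

\begin{remark}\label{csc}
The function \eqref{scal} is constant exactly when $a_2p(p+2q)=a_1q(q+2p)$. With
$b=p/q$, this reads $b^2(b+2)/(2b+1)=\mu_1/\mu_2$. The left side increases from $0$
to $\infty$, so there is exactly one solution, and it is $b=1$ when $m=0$. The
Sasaki--Futaki invariant depends only on $\cals(\xi_a,\bar J)$, and an extremal
member has constant scalar curvature if and only if this invariant vanishes
\cite{BGS08}. So each two-dimensional cone has exactly one ray of constant scalar
curvature, and for $m=0$ it is the regular ray. For earlier proofs see
\cite{BT14} and \cite[Section 4.1]{BT23}.
\end{remark}

\subsection{The Non-split Case}\label{nonsplit}
The next lemma is well known; compare \cite[Lemma 1]{ACGT11}.

\begin{lemma}\label{killing}
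Let $K\neq0$ be a Hamiltonian Killing field for some K\"ahler metric on $\bbp(E)$.
Then $K$ is induced by a holomorphic endomorphism $B$ of $E$ with constant
eigenvalues $\pm\nu\neq0$.
\end{lemma}

\begin{proof}
The field $K$ is holomorphic, so $dw(K)$ is a holomorphic function on $\bbp(E)$. It
vanishes at a maximum of the Hamiltonian, and hence everywhere. Thus $K$ is tangent
to the fibers, and it is induced by a traceless holomorphic endomorphism $B$. The
function $\det B$ is constant. If it were zero, $B$ would be nilpotent, and the
restriction of $K$ to each fiber would vanish to second order at some point. That
restriction is a Killing field of the induced metric, so it would vanish
identically, contrary to $K\neq0$.
\end{proof}

\begin{theorem}\label{nonexist}
The cone $\kappa(\cald,J_A)$ is the ray of $\xi$, and none of its elements has an
extremal representative.
\end{theorem}

\begin{proof}
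Let $0\to\calo\to E\to\calo\to0$ be the Atiyah bundle, and suppose $B$ is as in
Lemma \ref{killing}. The composite $\calo\to E\xrightarrow{B}E\to\calo$ is a
constant, and it is zero because the sequence does not split. So the subbundle
$\calo$ is one eigenbundle of $B$, and the other eigenbundle splits the sequence, a
contradiction. Hence no K\"ahler metric on $\bbp(E)$ has a nonzero Hamiltonian
Killing field.

A torus of CR automorphisms containing the flow of $\xi$ acts on $\bbp(E)$ by
Hamiltonian isometries. It therefore equals that flow, and the cone is a ray. An
extremal representative would descend to an extremal K\"ahler metric on $\bbp(E)$.
Its scalar curvature is the Hamiltonian of a Killing field, and so is constant. By
Theorem \ref{LM}, every holomorphic vector field with a zero would then vanish
identically. But the nilpotent endomorphism $E\to\calo\to E$ induces a nonzero
holomorphic field with a zero on every fiber.
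\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bouquet is given by Propositions \ref{same} and \ref{cones} and Theorem
\ref{nonexist}. Item (1) follows from Theorem \ref{exist} and Proposition
\ref{cones}, and item (2) from Theorem \ref{nonexist}. Item (3) follows from
Proposition \ref{diffeo}, since a contactomorphism preserves $c_1$ up to sign.
\end{proof}

\begin{remark}\label{complete}
Up to conjugacy, no further Sasaki cone passes through $\xi$. This is also proved
in \cite{BT13}. Here, as there, one needs the classification: a K\"ahler surface
diffeomorphic to $T^2\times S^2$ is $\bbp(E)$ for a bundle $E$ of degree zero over
an elliptic curve (see \cite{BHPV04,Suw69}).

Consider a Sasakian structure with contact form $\eta$ whose maximal torus is
larger than the flow of $\xi$. By the proof of Proposition \ref{cones} the torus
has dimension two. By Lemma \ref{killing} it covers the circle that rotates the
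summands of a splitting of $E$, say of type $m$. The fibers of $\bbp(E)$ have class
$[S^2]$, so the section $\bbp(L_2)$, of square $-2m$, has class $[T^2]-m[S^2]$ and
area $2\pi(\mu-m)$. Hence $m<\mu$, and $d\eta$ and $d\eta_E$ are cohomologous
circle-invariant K\"ahler forms. We may thus identify the two circle bundles. The
form $\eta-\eta_E$ on $\bbp(E)$ differs from its circle average by an exact form,
so after a gauge transformation it is invariant. The Moser flow then commutes with
the circle on $\bbp(E)$, and so conjugates the given torus to $\gT_m$. Lastly,
$\eta_E$ depends only on the constant curvature unitary connections on the $L_j$.
These form an affine space, so the Moser flow also shows that the conjugacy class
of $\gT_m$ depends only on $m$.
\end{remark}

\end{document}
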